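\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title[Bounded generation in each degree]{Bounded generation of universal lattices in each degree, uniformly in the height and the number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 3$. We prove that every matrix of degree $d\geq 1$ in the universal lattice $SL_n(\Z[x_1,\ldots,x_k])$ is a product of at most $C_nd^{8}$ elementary matrices. The bound depends neither on the size of the coefficients nor on $k$, and any such bound must grow at least linearly in $d$. As a consequence, the number of factors is also bounded in terms of $n$ and the number of monomials in the matrix. The main tool is a quantitative Horrocks theorem over an arbitrary integral domain. Whether a universal lattice is boundedly generated by elementary matrices remains open.
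\end{abstract}

\maketitle

\section{\textbf{Introduction and main results}}\label{sec:intro}

Bounded generation is one of the main ways of passing from rigidity of subgroups to rigidity of a whole group. For a commutative ring $R$ and $g\in SL_n(R)$, the \textit{elementary length} $\ell(g)=\ell_R(g)$ is the least number of elementary matrices $E_{i,j}(a)$, $a\in R$, whose product is $g$. Let $A_k=\Z[x_1,\ldots,x_k]$. Y.~Shalom \cite{Sh1} named the groups $SL_n(A_k)$ \textit{universal lattices}, and showed that they would have Kazhdan's property (T) for $n\geq3$ if $\ell$ were bounded on them. Whether it is bounded is unknown for every $k\geq 1$. The classical facts are as follows.

\begin{thm}\label{thm:known}
Let $n\geq 3$.
\begin{enumerate}[\upshape(i)]
\item {\upshape(Suslin \cite{Sus})} The function $\ell$ is finite on $SL_n(A_k)$.
\item {\upshape(Carter--Keller \cite{CK}, Nica \cite{Ni})} On $SL_n(\Z)$ and on $SL_n(\mathbb{F}_q[y])$, it is bounded by a constant depending only on $n$.
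\item {\upshape(Vaserstein \cite{Vas})} The group $SL_n(A_k)$ is boundedly generated by the elementary matrices together with the corner subgroup $SL_2(A_k)$.
\item {\upshape(van der Kallen \cite{vdK})} The function $\ell$ is unbounded on $SL_n(\mathbb{C}[x])$.
\end{enumerate}
\end{thm}

Statement (iii) serves as a substitute for bounded generation in Shalom's proof of property (T) for universal lattices \cite{Sh2}. It plays the same role in M.~Mimura's fixed point and bounded cohomology theorems on Banach spaces \cite{Mi}, which are the starting point of this paper. It gives no control of $\ell$ itself. Effective versions of Suslin's arguments over coefficient fields can be found in \cite{CC}, \cite{PW} and \cite{MY}. They eliminate one variable at a time, so their cost depends on $k$.

A matrix over $A_k$ can be large in three ways: through its \textit{degree} (the maximal total degree of an entry), through the size of its coefficients, and through the number of variables. Our main result says that only the first of these can make $\ell$ large, and only polynomially.

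\begin{thm}[Main Theorem]\label{thm:main}
For every $n\geq 3$ there is a constant $C$ with the following property. For all $k,d\geq 1$ and every $g\in SL_n(\Z[x_1,\ldots,x_k])$ of degree at most $d$,
\[
\ell(g)\leq C\,d^4\min\{k,d^4\}\leq C\,d^8 .
\]
If $\Z$ is replaced by an arbitrary principal ideal domain, the same bound holds for $\ell(g\,g(0)^{-1})$.
\end{thm}

This theorem falls short of the bounded generation problem, which asks for a bound free of $d$ when $k$ is fixed. We do not decide that problem. Note that by Theorem~\ref{thm:known}(ii), the bound also holds for $\ell(g)$ on $SL_n(\mathbb{F}_q[y,x_1,\ldots,x_k])$, with no restriction on the degree in $y$. For mere finiteness of $\ell(g\,g(0)^{-1})$, see \cite{Sus}, and \cite{St} for Chevalley groups over Dedekind domains.

Suslin's proof rests on his analogue of Horrocks' theorem: a matrix over $R[t]$ which is a product of elementary matrices near $t=\infty$ is such a product over $R[t]$. We prove a quantitative form of it. Put $z=1/t$, and define the degree of an element of $R((z))$ as the largest exponent of $t$ occurring in it.

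\begin{thm}\label{thm:horrocks}
Let $n\geq3$, let $R$ be an integral domain, and let $L,e\geq 1$ be integers. Suppose that $G\in SL_n(R[t])$ is a product $\epsilon_1\cdots\epsilon_L$ of elementary matrices over $R((z))$, and that each partial product $\epsilon_1\cdots\epsilon_j$ has degree at most $e$. Then the following hold with $C=C(n)$.
\begin{enumerate}[\upshape(i)]
\item If $R$ is semilocal, then $\ell_{R[t]}(G)\leq CLe$.
\item If $R$ is noetherian, then $\ell_{R[t]}(G\,G(0)^{-1})\leq C(\dim R+1)Le$.
\item In all cases, $\ell_{R[t]}(G\,G(0)^{-1})\leq C(Le)^2$.
\end{enumerate}
\end{thm}

To deduce Theorem~\ref{thm:main}, we remove all variables at once by restricting $g$ to a rational curve from $0$ to the generic point $x$. Integer coefficients cause two difficulties. Leading forms may vanish modulo a prime, so that a change of variables need not produce monic entries. Also, a small residue field may contain no direction in general position. We handle the first by factoring the homogenization of $g$ along the hyperplane at infinity. For the second, we let the curve meet that hyperplane at a closed point of degree $O(d)$, and then move the pole to $t=\infty$. The use of such closed points is inspired by work on the Grothendieck--Serre conjecture, for instance \cite{FP}.

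A bound which is uniform in $k$ has to grow with $d$. We check this by van der Kallen's method of differential forms \cite{vdK}.

\begin{prop}\label{prop:lower}
The matrix
\[
g_m=E_{1,2}(x_1)E_{2,1}(x_2)\cdots E_{1,2}(x_{2m-1})E_{2,1}(x_{2m})
\]
has degree $2m$, and $\ell(g_m)=2m$ in $SL_n(A_{2m})$ for every $n$.
\end{prop}

We give two applications of the Main Theorem. In the first one the degree is unrestricted as well.

\begin{cor}\label{cor:sparse}
For $n\geq 3$ and $m\geq 1$ there is $N(n,m)$ such that, for every $k$, each $g\in SL_n(A_k)$ whose entries involve at most $m$ distinct monomials satisfies $\ell(g)\leq N(n,m)$.
\end{cor}

\begin{cor}\label{cor:norms}
Let $n\geq3$ and $d\geq1$. There is $C=C(n)$ such that the following hold.
\begin{enumerate}[\upshape(a)]
\item Every $g\in SL_n(A_k)$ of degree at most $d$ is a product of at most $Cd^8$ commutators. It satisfies $\|g\|\leq Cd^8\|E_{1,2}(1)\|$ for every conjugation-invariant norm.
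\item For some $N\leq Cd^8$, one matrix in $SL_n(\Z[y_1,\ldots,y_N])$ yields every matrix of degree at most $d$ in every $SL_n(A_k)$ by substitution of polynomials for the $y_i$.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} leave the exact order of growth open.

\begin{ques}
Does Theorem~\ref{thm:main} hold with $Cd$ in place of $Cd^8$?
\end{ques}

By Theorem~\ref{thm:known}(iii), the bounded generation problem concerns only the corner $SL_2(A_k)$. For $k=1$, the Appendix determines the order of growth there among factorizations of controlled degree.

\begin{prop}\label{prop:onevar}
Every $g\in SL_2(\Z[x])$ of degree at most $d$, where $d\geq1$, is a product in $SL_3(\Z[x])$ of at most $Cd$ elementary matrices of degree at most $Cd^2$. Conversely, suppose that every such $g$ is a product in $SL_n(\Z[x])$ of $L$ elementary matrices whose degrees are bounded in terms of $d$ alone. Then $L\geq\lfloor d/2\rfloor$.
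\end{prop}

\textit{Organization of this paper}: Section~\ref{sec:pre} collects the basic tools. In Section~\ref{sec:monic} we treat matrices with monic principal minors. Theorem~\ref{thm:horrocks} is proved in Section~\ref{sec:horrocks}, Theorem~\ref{thm:main} in Section~\ref{sec:main}, and Proposition~\ref{prop:lower} in Section~\ref{sec:lower}. Section~\ref{sec:appl} contains the applications, and the Appendix proves Proposition~\ref{prop:onevar}.

\bigskip

\noindent\textit{\textbf{Notation and convention.}}

Rings are commutative and unital, and $n\geq3$ is fixed. The letter $C$ denotes positive constants which depend only on $n$ and may change from line to line. A matrix is \textit{short} if its elementary length is at most $C$. Smaller matrices are placed in $SL_n$ as diagonal blocks. The standard basis columns are $\be_1,\ldots,\be_n$. We call a polynomial in $t$ \textit{unitary} if its leading coefficient is a unit. A \textit{semilocalization} of a domain is its localization at the complement of a finite nonempty union of prime ideals. Fields count as principal ideal domains.

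\section{\textbf{Preliminaries}}\label{sec:pre}

\subsection{\textbf{Short matrices}}

A semilocal ring has stable rank one: if $(a_1,\ldots,a_m)$ is unimodular, then $a_1+\sum_{i>1}r_ia_i$ is a unit for suitable $r_i$. In particular, a unimodular column of length between $2$ and $n$ is carried to $\be_1$ by at most $C$ elementary matrices.

\begin{lem}\label{lem:short}
The following elements of $SL_n(R)$ are short.
\begin{enumerate}[\upshape(i)]
\item Triangular matrices, signed permutation matrices, and elements of $SL_2(R)$ having a unit entry.
\item Matrices congruent to $1$ modulo the Jacobson radical, and all matrices if $R$ is semilocal.
\item The matrix $1+vw$, where $v$ is a column, $w$ is a row with a zero entry, and $wv=0$.
\item The matrix
\[
\begin{pmatrix}a'&b\\c&af\end{pmatrix}^{-1}
\begin{pmatrix}a&b\\c&a'f\end{pmatrix}^{-1}
\begin{pmatrix}aa'&b\\c&f\end{pmatrix},
\qquad\text{where } aa'f-bc=1 .
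\]
\end{enumerate}
In {\upshape(iii)} and {\upshape(iv)}, the entries of the factors are fixed integer polynomials in the data.
\end{lem}

\begin{proof}
Parts (i) and (ii) are Gaussian elimination and the Whitehead identity. The matrices in (iii) and (iv) are products of elementary matrices over every ring. This is Suslin's lemma \cite[\S1]{Sus} for (iii), and multiplicativity of the Mennicke symbol for (iv). Both are also proved in \cite{PW} and \cite[Chapter VI]{La}. Apply these facts over the ring presented by the stated generators and relations, and specialize.
\end{proof}

\subsection{\textbf{Patching}}

The next lemma is the local--global principle of Quillen \cite{Qu2} and Suslin \cite{Sus}, with the factors counted. Sivatski and Stepanov \cite{SS} carried out such a count for commutators.

\begin{lem}\label{lem:patch}
Let $R$ be a domain, $R_0\subset R$ a noetherian subring, and $G\in SL_n(R[t])$. Suppose that $\ell_{S^{-1}R[t]}(G)\leq L$ for every semilocalization $S^{-1}R_0$ of $R_0$. Then
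\[
\ell_{R[t]}(G\,G(0)^{-1})\leq C(\dim R_0+1)L .
\]
\end{lem}

\begin{proof}
Call a nonzero $s\in R_0$ \textit{good} if $G$ has length at most $L$ over $R[1/s][t]$. By hypothesis there is a good element outside any finite union of primes. Choose good elements $s_1,s_2,\ldots$ with $s_{i+1}$ outside the minimal primes over $(s_1,\ldots,s_i)$. Every prime containing $s_1,\ldots,s_i$ has height at least $i$. Hence $(s_1,\ldots,s_m)=R_0$ for some $m\leq\dim R_0+1$.

Let $s$ be good, and let $u,y$ be variables. We claim that for all large $N$, the matrix $G(u+s^Ny)G(u)^{-1}$ has length at most $CL$ over $R[u,y]$. Write $G=\epsilon_1\cdots\epsilon_L$ over $R[1/s][t]$ and put $h_j=\epsilon_1(u)\cdots\epsilon_{j-1}(u)$. Then
\[
G(u+y)G(u)^{-1}=\prod_{j=1}^L h_j\,\epsilon_j(u+y)\epsilon_j(u)^{-1}h_j^{-1}.
\]
Each factor has the form $1+y\mu\,vw$ with $\mu\in R[1/s][u,y]$. Here $v$ is a column of $h_j$, and $h_j^{-1}$ has rows $w,w'$ with $wv=0$ and $w'v=1$. These two relations give
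\[
w=\sum_{p<q}w^{pq},\qquad
w^{pq}=(w_pw'_q-w_qw'_p)(v_q\,{}^t\be_p-v_p\,{}^t\be_q).
\]
Since $w^{pq}v=0$, the factor equals $\prod_{p<q}(1+y\mu\,vw^{pq})$. After $y$ is replaced by $s^Ny$, each term can be written as $1+(s^Mv)(s^{N-M}y\mu w^{pq})$. Both vectors are over $R[u,y]$ when $M$ and $N-M$ are large. As $n\geq3$, the row has a zero entry. Lemma~\ref{lem:short}(iii) proves the claim.

Now take $N$ large for all $s_i$, write $1=\sum_i c_is_i^N$, and put $u_i=t\sum_{j\leq i}c_js_j^N$. The matrix $G(t)G(0)^{-1}$ is the product of the $m$ matrices $G(u_i)G(u_{i-1})^{-1}$. The claim applies to each of them, with $u=u_{i-1}$ and $y=c_it$.
\end{proof}

\subsection{\textbf{Factorizations with controlled poles}}

Let $\cO$ be a domain and $0\neq\pi\in\cO$. A matrix $H$ over $\cO[1/\pi]$ has \textit{pole order at most $e$} if $\pi^eH$ is over $\cO$. For $\cO=R[[z]]$ and $\pi=z$, this means that the degree is at most $e$.

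\begin{defn}
An \textit{$(L,e)$-factorization} is a product $\epsilon_1\cdots\epsilon_L$ of elementary matrices over $\cO[1/\pi]$ in which all partial products $H_j=\epsilon_1\cdots\epsilon_j$ have pole order at most $e$.
\end{defn}

\begin{lem}\label{lem:trunc}
In an $(L,e)$-factorization, each $\epsilon_j$ has pole order at most $ne$. Change the off-diagonal entry of each $\epsilon_j$ by an element of $\pi^{2ne+1}\cO$, and let $H_j'$ be the new partial products. Then $H_j^{-1}H_j'\in 1+\pi M_n(\cO)$ for all $j$.
\end{lem}

\begin{proof}
By Cramer's rule $H_j^{-1}$ has pole order at most $(n-1)e$. This gives the first assertion, and shows that conjugation by $H_j^{\pm1}$ loses at most $ne$ powers of $\pi$. The new factors are $\epsilon_i\eta_i$ with $\eta_i\equiv1\pmod{\pi^{2ne+1}}$, and
\[
H_j^{-1}H_j'=H_j^{-1}\Bigl(\prod_{i=1}^jH_i\eta_iH_i^{-1}\Bigr)H_j .\qedhere
\]
\end{proof}

\section{\textbf{Matrices with monic principal minors}}\label{sec:monic}

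In this section $R$ is a semilocal domain. We write $\Delta_i$ for the minor in the first $i$ rows and the first $i$ columns. The following lemma adapts the degree-lowering step in the proof of Suslin's theorem; compare \cite[\S5]{PW}.

\begin{lem}\label{lem:step}
Let $M=\left(\begin{smallmatrix}a&b\\c&f\end{smallmatrix}\right)\in SL_2(R[t])$, with $\deg a=\nu\geq1$ and $\deg b,\deg c<\nu$. Then $M=EM'E'$, where
\begin{itemize}
\item $M'\in SL_2(R[t])$ has degree $\nu-1$, and its upper left entry has degree $\nu-1$ and the same leading coefficient as $a$;
\item $E$ and $E'$ are products of at most $C$ elementary matrices in $SL_3(R[t])$, each of degree at most $C\nu$.
\end{itemize}
\end{lem}

\begin{proof}
From $af=1+bc$ we get $\deg f\leq\nu-2$. The pair $(b(0),f(0))$ is unimodular. Adding a constant multiple of the second row to the first, we make $b(0)$ a unit. Adding a constant multiple of the second column to the first, we then make $a(0)=0$. These operations preserve the degree conditions and the leading coefficient of $a$.

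Write $a=ta_1$. By Lemma~\ref{lem:short}(iv), our matrix equals
\[
\begin{pmatrix}a_1&b\\c&tf\end{pmatrix}
\begin{pmatrix}t&b\\c&a_1f\end{pmatrix}
\]
times a short matrix. Let $M'$ be the first factor. In the second factor, one column operation replaces $b$ by the unit $b(0)$, so that factor is short. All elementary matrices used have degree at most $C\nu$.
\end{proof}

\begin{prop}\label{prop:monic}
Let $G\in SL_n(R[t])$. If $\Delta_1,\ldots,\Delta_{n-1}$ are unitary of degree at most $\nu$, then $\ell(G)\leq C(\nu+1)$.
\end{prop}

\begin{proof}
We first lower the size. Let $3\leq m\leq n$, and let $G\in SL_m(R[t])$ have unitary minors $\Delta_i$ of degree at most $\nu$. We claim that at most $C$ elementary operations carry $G$ to $\diag(1,G')$, where the leading principal minors of $G'$ are unitary of degree at most $C\nu$.

Let $(a,v_2,\ldots,v_m)$ be the first column. If $\deg a=0$, then $a$ is a unit and the claim is clear. Suppose that $\deg a\geq1$. The ring $R[t]/(a)$ is finite over $R$, hence semilocal. So at most $C$ operations among the rows $2,\ldots,m$ achieve $v_2\equiv1\pmod a$. By the commutator relations, we may assume that each is lower triangular or of the form $E_{i,i+1}(\mu)$ with $i\geq2$. Only their classes modulo $a$ matter, and we choose lifts which keep all $\Delta_j$ unitary.

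Lower triangular row operations change no $\Delta_j$. The operation $E_{i,i+1}(\mu)$ changes only $\Delta_i$, into $\Delta_i+\mu\Delta_i'$. Here $\Delta_i'$ is the minor in the rows $1,\ldots,i-1,i+1$ and the first $i$ columns. Before it we insert an operation $E_{i+1,i}(\lambda)$ with $\lambda\in(a)$, which replaces $\Delta_i'$ by $\Delta_i'+\lambda\Delta_i$. By division with remainder, we can choose $\lambda$ so that this is unitary of degree $\deg(a\Delta_i)$. We also represent $\mu$ modulo $a$ by a unitary polynomial of degree $\deg a$. The new $\Delta_i$ is then unitary, and its degree has grown by $2\deg a$.

Once $v_2\equiv1\pmod a$, lower triangular row operations turn the first column into $(a,1,0,\ldots,0)$. Apply $\left(\begin{smallmatrix}0&1\\-1&a\end{smallmatrix}\right)$ to the first two rows, which makes that column $\be_1$. Then clear the first row by column operations. These steps do not change $\Delta_j$ for $j\geq2$, and those minors become the leading principal minors of $G'$. The claim follows.

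Applying the claim $n-2$ times, we reach a $2\times2$ matrix whose upper left entry $a$ is unitary of degree at most $C\nu$. While $\deg a\geq1$, reduce the two off-diagonal entries modulo $a$ by two elementary operations and apply Lemma~\ref{lem:step}. Each round costs at most $C$ factors and lowers $\deg a$ by one. In the end $a$ is a unit.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:horrocks}}}\label{sec:horrocks}

A factorization over $R((z))$ gives a chain of flags in which neighbors are opposite. We approximate these flags by polynomial ones, so that Proposition~\ref{prop:monic} applies to each link of the chain.

\begin{lem}\label{lem:approx}
Let $R$ be a semilocal domain and $e\geq1$, and let $H\in SL_n(R((z)))$ have degree at most $e$. Then there are $0\leq N\leq Ce$ and $h\in SL_n(R[t])$ such that the first $n-1$ columns of $t^{-N}h-H$ have degree less than $-ne$.
\end{lem}

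\begin{proof}
Let $Y$ consist of the first $n-1$ columns of $H$, and let $X_1$ be the polynomial part of $t^{ne}Y$. We look for these columns of $h$ in the form
\[
X=t^mX_1+X_2,\qquad \deg X_2<m,
\]
with $X_2$ polynomial, and put $N=m+ne$. Then $t^{-N}X-Y$ has degree less than $-ne$ for any such $X_2$. It suffices to arrange that the ideal $I\subset R[t]$ of maximal minors of $X$ is the unit ideal, because $X$ can then be completed by a last column.

Let $\kappa$ be the residue field at a maximal ideal of $R$. There is $U\in SL_n(\kappa[t])$ of degree at most $Ce$ such that $T=U^{-1}X_1$ over $\kappa[t]$ has $T_{ij}=0$ for $i>j$. Indeed, at most $n^2$ B\'ezout operations on pairs of rows achieve this, and each has degree at most that of the current matrix. Let $J$ be the $n\times(n-1)$ matrix with ones in the positions $(j+1,j)$ and zeros elsewhere. The last $n-1$ rows of $t^mT+J$ form a unitriangular matrix. Hence the maximal minors of $t^mX_1+UJ$ generate $\kappa[t]$.

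Take $m\leq Ce$ larger than the degrees of all these $U$. By the Chinese remainder theorem, choose $X_2$ of degree less than $m$ which reduces to $UJ$ at each maximal ideal. Then $R[t]/I$ vanishes modulo each maximal ideal of $R$. By Nakayama's lemma, it remains to find a monic polynomial in $I$. We have
\[
\det(t^{-N}X\mid H\be_n)\in1+zR[[z]].
\]
So a combination $\sum_i y_i\delta_i$ of the maximal minors $\delta_i$ of $X$, with $y_i\in R((z))$, has leading coefficient $1$. For large $K$, replacing $y_i$ by the polynomial part of $t^Ky_i$ gives a monic element of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horrocks}]
(i) For $H\in SL_n(R((z)))$ put $\theta_i(H)=H\be_1\wedge\cdots\wedge H\be_i$. Call $H$ and $H'$ \textit{opposite} if
\[
\theta_{n-i}(H)\wedge\theta_i(H')=\pm1\qquad(1\leq i\leq n-1),
\]
where $\be_1\wedge\cdots\wedge\be_n$ is identified with $1$. Let $\sigma\in SL_n(\Z)$ be a signed antidiagonal permutation matrix. Then $H$ and $H\sigma$ are opposite.

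Put $H_j=\epsilon_1\cdots\epsilon_j$. If $\epsilon_j$ is upper triangular, then $\theta_i(H_j)=\theta_i(H_{j-1})$ for all $i$. If it is lower triangular, then $\theta_i(H_j\sigma)=\theta_i(H_{j-1}\sigma)$ for all $i$. In both cases $H_{j-1}\sigma$ and $H_j$ are opposite. Thus neighbors are opposite in the sequence
\[
1=H_0,\ H_0\sigma,\ H_1,\ H_1\sigma,\ \ldots,\ H_{L-1}\sigma,\ H_L=G .
\]
Approximate its terms by $h_0,\ldots,h_{2L}\in SL_n(R[t])$, with exponents $N_0,\ldots,N_{2L}$, as in Lemma~\ref{lem:approx}. At the ends take $h_0=1$ and $h_{2L}=G$, with exponent $0$. The minor $\Delta_i$ of $(h_j\sigma)^{-1}h_{j+1}$ equals
\[
\pm\,\theta_{n-i}(h_j)\wedge\theta_i(h_{j+1})\in\pm\,t^{(n-i)N_j+iN_{j+1}}\bigl(1+zR[[z]]\bigr),
\]
since the error terms in the bracket have degree less than $-ne+(n-1)e$. This minor is therefore a unitary polynomial of degree at most $Ce$. Proposition~\ref{prop:monic} gives $\ell(h_j^{-1}h_{j+1})\leq Ce$. The product of these $2L$ matrices is $G$.

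(ii) The hypothesis passes to semilocalizations of $R$. Apply (i) and Lemma~\ref{lem:patch} with $R_0=R$.

(iii) Delete all terms of degree less than $-2ne$ from the entries of the $\epsilon_j$, and let $H_j'$ be the new partial products. By Lemma~\ref{lem:trunc}, they have degree at most $e$, and $(H_L')^{-1}G\in1+zM_n(R[[z]])$. Let $R_0\subset R$ be the subring generated by the coefficients of $G$ and of the truncated factors. There are at most $n^2(e+1)+L(3ne+1)$ of these, so $R_0$ is noetherian of dimension at most $CLe$. The matrix $(H_L')^{-1}G$ lies in $1+zM_n(R_0[z])$, so it is short over $R_0[[z]]$. Hence $G$ has an $(L+C,e)$-factorization over $R_0((z))$. Now apply (ii) to $R_0$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:main}}}\label{sec:main}

Let $D$ be a principal ideal domain and write $x=(x_1,\ldots,x_k)$. By the Carter--Keller theorem, it suffices to prove the last assertion of Theorem~\ref{thm:main}. So let $g\in SL_n(D[x])$ have degree at most $d$, with $g(0)=1$.

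It is enough to bound $\ell_{V[x]}(g)$ for every semilocalization $V$ of $D$. Indeed, the same bound then holds for $g(tx)$ over $V[x][t]$. Lemma~\ref{lem:patch} applies with $R=D[x]$ and $R_0=D$, and we set $t=1$.

From now on $V$ is a semilocal principal ideal domain and $R=V[x]$. A polynomial over $V$ is \textit{primitive} if its coefficients generate $V$.

\subsection{\textbf{Factorization along the hyperplane at infinity}}

Put $F_0(x,y)=y^dg(x/y)\in M_n(V[x,y])$, so that $\det F_0=y^{nd}$. Let $\delta=\diag(y,1,\ldots,1)$.

\begin{lem}\label{lem:hecke}
For $1\leq j\leq nd$ there are $\gamma_j\in SL_n(V)$ and a diagonal matrix $U_j$ with primitive diagonal entries in $V[x]$, such that
\[
F_j=\delta^{-1}\gamma_jU_jF_{j-1}
\]
is over $V[x,y]$. The polynomial $f=\prod_j\det U_j=\det F_{nd}$ is primitive, and $\deg f\leq2^{Cd}$.
\end{lem}

\begin{proof}
We construct the $F_j$ inductively, with $\deg_xF_j\leq n^jd$. For $j\leq nd$, the determinant of $F_{j-1}$ is divisible by $y$. So $F_{j-1}(x,0)$ is singular. By Cramer's rule, it is annihilated on the left by a nonzero row over $V[x]$ of degree at most $(n-1)n^{j-1}d$.

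Write this row as $(c_1u_1,\ldots,c_nu_n)$, with $c_i\in V$ and $u_i$ primitive, taking $u_i=1$ for a zero entry. After division by a greatest common divisor, $(c_1,\ldots,c_n)$ is the first row of some $\gamma_j\in SL_n(V)$. Put $U_j=\diag(u_1,\ldots,u_n)$. Then the first row of $\gamma_jU_jF_{j-1}$ is divisible by $y$, and $\deg_xF_j\leq n^jd$. Finally $\deg f\leq\sum_{j\leq nd}n^{j+1}d$, and $f$ is primitive by Gauss's lemma.
\end{proof}

\subsection{\textbf{Choice of a curve}}

Fix an integer $r$ with $2\leq r\leq Cd$ and $2^r>\deg f$.

\begin{lem}\label{lem:curve}
There are a monic $P\in V[t]$ of degree $r$ and a vector $w\in V[t]^k$ of degree at most $r+1$ such that $P(0)$ and $P(1)$ are units, $w(0)=w(1)=0$, and $f(w)$ is a unit modulo $P$.
\end{lem}

\begin{proof}
Let $\kappa$ be the residue field at a maximal ideal of $V$. The image of $f$ in $\kappa[x]$ is nonzero. If $\kappa$ is finite, take a monic irreducible $P_\kappa$ of degree $r$. The field $\kappa[t]/(P_\kappa)$ has more than $\deg f$ elements, so $f$ takes a nonzero value over it. If $\kappa$ is infinite, take $P_\kappa=(t-c)^r$ with $c\neq0,1$; in this case $f$ takes a nonzero value on $\kappa^k$.

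The Chinese remainder theorem gives a monic $P$ lifting all $P_\kappa$, and a point of $(V[t]/(P))^k$ lifting all the chosen points. The value of $f$ there is a unit, because $V[t]/(P)$ is finite over $V$. The elements $P(0)$ and $P(1)$ are units, so $t(t-1)$ is invertible modulo $P$. Hence the point has a representative $w=t(t-1)w_1$ with $\deg w_1<r$.
\end{proof}

Define
\[
\xi(t)=\frac{w(t)+P(1)\,t\,P(t)\,x}{P(t)^2},\qquad
G(t)=g(\xi(t))\in SL_n(R[t][1/P]).
\]
Then $\xi(0)=0$ and $\xi(1)=x$. The numerator has degree at most $r+1<2r$ in $t$, so $\xi$ vanishes at $t=\infty$. Viewing $R[t][1/P]$ inside $R((z))$, we obtain
\begin{equation}\label{eq:ends}
G(0)=1,\qquad G(1)=g,\qquad G\in1+zM_n(R[[z]]).
\end{equation}

\subsection{\textbf{Moving the pole}}

Let $\cO$ be the localization of $R[t]$ at $1+PR[t]$. Then $P$ lies in the Jacobson radical of $\cO$. Moreover $\cO/P^m\cO=R[t]/(P^m)$ for all $m$, and therefore $\cO\cap R[t][1/P]=R[t]$.

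\begin{lem}\label{lem:pole}
The matrix $G$ has an $(L,e)$-factorization over $\cO[1/P]$ with $L,e\leq Cd$.
\end{lem}

\begin{proof}
Let $\varphi\colon V[x,y]\to\cO$ be the $V$-algebra map with $\varphi(y)=P^2$ and $\varphi(x)=w+P(1)tPx$. Modulo $P$, it takes values in the semilocal subring $V[t]/(P)$. By Lemma~\ref{lem:curve}, $\varphi(f)$ is a unit of $\cO$. So $\varphi(U_j)$ and $\varphi(F_{nd})$ are invertible over $\cO$. Lemma~\ref{lem:hecke} gives
\begin{equation}\label{eq:word}
G=P^{-2d}\varphi(F_0)
=P^{-2d}\Bigl(\prod_{j=1}^{nd}\varphi(U_j)^{-1}\gamma_j^{-1}\varphi(\delta)\Bigr)\varphi(F_{nd}).
\end{equation}

Each $\gamma_j$ is short. Write $\varphi(F_{nd})=\diag(\varphi(f),1,\ldots,1)F$. The reduction of $F$ modulo $P$ lies in $SL_n(V[t]/(P))$, hence is short. Lift a short factorization of it to $\cO$. What remains is congruent to $1$ modulo $P$, so $F$ is short over $\cO$ by Lemma~\ref{lem:short}(ii).

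Thus \eqref{eq:word} is a word of length at most $Cd$ in elementary matrices over $\cO$ and invertible diagonal matrices over $\cO[1/P]$. Its partial products have pole order at most $2d$. The partial products of its diagonal letters, and their inverses, have pole order at most $2nd$.

Diagonal matrices normalize the set of elementary matrices, so we can move all diagonal letters to the right. We get at most $Cd$ elementary matrices, whose partial products have pole order at most $2d+2nd$, followed by one diagonal matrix of determinant $1$. The diagonal entries of the latter are units of $\cO$ times $P^m$ with $|m|\leq2nd$. By the Whitehead identity, it is a product of at most $C$ elementary matrices of pole order at most $Cd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the factorization of Lemma~\ref{lem:pole}, each off-diagonal entry has the form $b/P^{ne}$ with $b\in\cO$. Replace $b$ by an element of $R[t]$ which is congruent to it modulo $P^{3ne+1}$ and has degree less than $r(3ne+1)$. Let $E$ be the resulting product of $L$ elementary matrices over $R[t][1/P]$. By Lemma~\ref{lem:trunc}, the matrix $G'=E^{-1}G$ is over $\cO$. It is also over $R[t][1/P]$, so $G'\in SL_n(R[t])$.

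Now pass to $R((z))$. The factors of $E^{-1}$ have degree at most $r(3ne+1)\leq Cd^2$, and $G$ is short over $R[[z]]$ by \eqref{eq:ends}. Hence $G'$ has a $(Cd,Cd^3)$-factorization over $R((z))$. Since $\dim R\leq k+1$, parts (ii) and (iii) of Theorem~\ref{thm:horrocks} give
\[
\ell_{R[t]}\bigl(G'\,G'(0)^{-1}\bigr)\leq Cd^4\min\{k,d^4\}.
\]
We may evaluate $E$ at $t=0$ and at $t=1$, because $P(0)$ and $P(1)$ are units. By \eqref{eq:ends},
\[
g=E(1)\cdot G'(1)G'(0)^{-1}\cdot E(0)^{-1}.
\]
The outer factors have length at most $L\leq Cd$ over $R$. This completes the proof.
\end{proof}

\section{\textbf{Proof of Proposition \ref{prop:lower}}}\label{sec:lower}

Let $A$ be a $\Q$-algebra, and write $\Omega^2_A=\Omega^2_{A/\Q}$. By the Leibniz rule,
\[
c(g,h)=\mathrm{tr}\bigl(g^{-1}dg\wedge dh\,h^{-1}\bigr)
\]
is a $2$-cocycle on the stable group $SL(A)$ with values in $\Omega^2_A$. It vanishes on each group of matrices which are unitriangular for some ordering of the basis. Every Steinberg relation takes place in such a group. Hence $x_{i,j}(a)\mapsto(E_{i,j}(a),0)$ defines a homomorphism from the Steinberg group to the central extension given by $c$.

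For a word $W=\epsilon_1\cdots\epsilon_L$ in elementary matrices with entries $a_1,\ldots,a_L$, the second coordinate of this homomorphism is
\[
\omega(W)=\sum_{j}c(\epsilon_1\cdots\epsilon_{j-1},\epsilon_j).
\]
It is natural in $A$, and it has two further properties.
\begin{enumerate}[(1)]
\item The form $\omega(W)$ is an $A$-linear combination of the $da_i\wedge da_j$. So its rank at any point is at most $L$.
\item Let $A$ be a polynomial ring over a field $K\supset\Q$. If $W$ and $W'$ represent the same matrix, then $\omega(W)-\omega(W')$ comes from $\Omega^2_K$.
\end{enumerate}
Property (2) holds because $K_2(K)\to K_2(A)$ is an isomorphism, by Quillen's homotopy invariance for regular rings \cite{Qu1}.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
The upper left entry of $g_m$ contains $x_1\cdots x_{2m}$, so the degree is $2m$. Let $W_m$ be the word defining $g_m$. At the origin,
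\[
\omega(W_m)=\sum_{i<j,\ j-i\ \mathrm{odd}}dx_i\wedge dx_j .
\]
The coefficient of $dx_{2p-1}\wedge dx_{2q}$ is $1$ for $p\leq q$ and $-1$ for $p>q$. This $m\times m$ matrix has determinant $2^{m-1}$, so the form has rank $2m$. By (2) with $K=\Q$, every word representing $g_m$ gives the same form. By (1), such a word has length at least $2m$.
\end{proof}

\section{\textbf{Applications}}\label{sec:appl}

\subsection{\textbf{Sparse matrices}}

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
Let $x^{\alpha_0}=1,x^{\alpha_1},\ldots,x^{\alpha_m}$ include all monomials of $g$. Consider those equations
\[
\lambda_{i_1}+\cdots+\lambda_{i_n}=\lambda_{j_1}+\cdots+\lambda_{j_n}
\]
which are satisfied by $(\alpha_0,\ldots,\alpha_m)$, together with $\lambda_0=0$. By Gordan's lemma, their solutions in $\Z_{\geq0}^{m+1}$ form a monoid with finitely many generators $\lambda^{(1)},\ldots,\lambda^{(q)}$. Only finitely many systems of equations can occur for given $n$ and $m$. So the number and the size of the generators are bounded in terms of $n$ and $m$.

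For each variable $x_l$, the vector of its exponents in $x^{\alpha_0},\ldots,x^{\alpha_m}$ is a solution. Write it as $\sum_bc_{lb}\lambda^{(b)}$ with integers $c_{lb}\geq0$. The homomorphism $\psi\colon\Z[y_1,\ldots,y_q]\to A_k$ with $\psi(y_b)=\prod_lx_l^{c_{lb}}$ sends the monomial $Y_j=\prod_by_b^{\lambda^{(b)}_j}$ to $x^{\alpha_j}$.

Replacing $x^{\alpha_j}$ by $Y_j$ in $g$ gives a matrix $\hat g$ with $\psi(\hat g)=g$. By the choice of the equations, two $n$-fold products of the $Y_j$ with the same image are equal. So $\psi$ is injective on the span of these products, which contains $\det\hat g-1$. Hence $\det\hat g=1$. The degree of $\hat g$ is bounded in terms of $n$ and $m$. Apply Theorem~\ref{thm:main} to $\hat g$, and then apply $\psi$.
\end{proof}

\subsection{\textbf{Invariant norms and parametrization}}

\begin{proof}[Proof of Corollary \ref{cor:norms}]
For distinct $i,j,l$ we have $E_{i,j}(a)=[E_{i,l}(a),E_{l,j}(1)]$, and $E_{l,j}(1)$ is conjugate to $E_{1,2}(1)$. So every elementary matrix is a commutator, and has norm at most $2\|E_{1,2}(1)\|$. Theorem~\ref{thm:main} now gives (a).

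For (b), multiply $Cd^8$ blocks, each containing one elementary matrix for every position $(i,j)$, and give each factor its own variable. Every word of length at most $Cd^8$ is a specialization of this product.
\end{proof}

\appendix

\section{\textbf{The order of growth in one variable}}

\begin{proof}[Proof of Proposition \ref{prop:onevar}]
Let $V$ be a semilocalization of $\Z$, and let $M\in SL_2(V[x])$ have degree $\nu\geq1$. Its leading coefficient matrix is nonzero and singular. Multiplication on both sides by elements of $SL_2(V)$ brings that matrix to the form $\diag(\alpha,0)$. Lemma~\ref{lem:step} then applies and lowers the degree. By induction, $g$ is a product over $V[x]$ of at most $Cd$ elementary matrices of degree at most $Cd$.

The partial products of this word, and their inverses, have degree at most $Cd^2$. Apply Lemma~\ref{lem:patch} with $R=R_0=\Z$. In its proof, $u$ and $y$ are replaced by integer multiples of $x$, and the factors come from Lemma~\ref{lem:short}(iii). So $g\,g(0)^{-1}$ is a product of at most $Cd$ elementary matrices of degree at most $Cd^2$. The Carter--Keller theorem takes care of $g(0)$.

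The converse follows van der Kallen's argument \cite{vdK}. Put $m=\lfloor d/2\rfloor$ and consider the matrices $g_m(a_1x,\ldots,a_{2m}x)$. By Chevalley's theorem, the points $a$ of affine space over $\Q$ for which this matrix has a factorization with $L$ factors of the given bounded degree, over some extension field, form a constructible set. By hypothesis this set contains $\Z^{2m}$, so it contains the generic point.

We thus have a word $W$ of length $L$ representing $g_m(ax)$ over $K[x]$, where $K$ is a finite extension of $\Q(a_1,\ldots,a_{2m})$. Property (2) of Section~\ref{sec:lower} gives the following equality in $\Omega^2_K$:
\[
\omega(W|_{x=1})-\omega(W|_{x=0})=\omega(W_m(a)).
\]
The left side has rank at most $2L$. The right side has rank $2m$, since $\omega(W_m)$ is nondegenerate at the origin and hence at the generic point. Therefore $L\geq m$.
\end{proof}

\end{document}
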